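\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Hierarchical solutions of diluted and vector spin glasses:
Rate of convergence to the exact free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the error of the replica-symmetry-breaking solution with $K$
hierarchies without expanding around the critical temperature. We prove
that the error is $O(K^{-4})$ in the Viana-Bray model on a sparse random
graph, at any mean degree and magnetic field, provided $|\tanh\beta J|$
is below an absolute constant. At large degree this covers the spin-glass
phase down to $T/T_c$ of order (degree)$^{-1/2}$. At an arbitrary positive
temperature we obtain $O(K^{-2})$. For fully connected two-body models
with vector spins the bound $O(K^{-4})$ holds at every positive
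temperature. The proofs eliminate one hierarchy at a time from an
optimal solution.
\end{abstract}
\maketitle

\section{Introduction}

The free energy of a mean-field spin glass is the limit of a sequence of
approximations, labelled by the number $K$ of hierarchies of
replica-symmetry breaking (RSB)~\cite{Parisi,GT}. In the
Sherrington-Kirkpatrick (SK) model the sequence does not terminate
anywhere in the spin-glass phase~\cite{Lopatto}. Explicit calculations
are usually done at finite $K$, so one wants to know how much is lost by
the truncation.

Jani\v s and Kl\'\i\v c~\cite{JK} answered this question for the
zero-field SK model in the leading order in $\theta=1-T/T_c$. They solved
the stationarity equations for every $K$ and found an error
$\theta^5/(360K^4)$ in the free energy at large $K$. Their expansion was
later carried to the de Almeida-Thouless line~\cite{JKR} and was used to
estimate finite-size corrections~\cite{ABMM}. High-order numerical
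solutions of the SK model indicate the same power of $K$ at zero
temperature~\cite{OS}. These results are perturbative or numerical, and
they concern an order parameter that is a scalar function.

Much less is known on sparse random graphs~\cite{VB,MP}. The order
parameter with $K$ hierarchies is then a probability distribution nested
$K+1$ times. Calculations seldom go beyond $K=1$, although infinitely
many hierarchies are expected to be needed~\cite{ParisiBethe}. Each $K$
gives a bound on the free energy~\cite{FLPT}, and it was recently proved
that these bounds converge to the exact value~\cite{OAI,Pan26}. We know
of no published estimate of the rate, either for diluted models or for
models with a matrix order parameter, such as the Potts glass.

In this paper we derive such estimates. Let $P_K$ be the optimal value
of $-\beta f$ with $K$ hierarchies and let $P_\infty=\inf_KP_K$. We prove
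that there is an absolute constant $\tau_0>0$ with the following
property. In the Viana-Bray model with symmetric couplings and
$|\tanh\beta J|\le\tau_0$, at any mean degree $d$ and any field,
\begin{equation}\label{eq:main}
0\le P_{K-1}-P_K\le\frac C{K^5},\qquad
0\le P_K-P_\infty\le\frac C{K^4}\qquad(K\ge1),
\end{equation}
with $C$ depending only on $d$. For bounded couplings at any positive
temperature we prove
\begin{equation}\label{eq:weak}
0\le P_{K-1}-P_K\le\frac C{K^3},\qquad 0\le P_K-P_\infty\le\frac C{K^2},
\end{equation}
with $C$ depending also on the bound for $\beta|J|$. Finally, we prove
Eq.~\eqref{eq:main} at every positive temperature for fully connected
two-body models with vector spins, of which the SK model is the simplest
case. The proofs require neither uniqueness of the optimal order
parameter nor any regularity of its limit.

\section{RSB solution with $K$ hierarchies}\label{sec:KRSB}

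The Viana-Bray Hamiltonian of $N$ Ising spins is
$H=-\sum_eJ_e\sigma_{i_e}\sigma_{j_e}-h\sum_i\sigma_i$. The number of
bonds is Poisson with mean $dN/2$, and their end points are independent
and uniform. The couplings are independent copies of a symmetric variable
$J$ that is not identically zero. We put $t=\tanh\beta J$ and assume
$|t|\le\tau<1$.

An order parameter consists of exponents
$0=m_0\le m_1\le\dots\le m_K\le m_{K+1}=1$ and a magnetization
$X(\omega_0,\dots,\omega_K)\in[-1,1]$, where the $\omega_j$ are
independent uniform variables. Our labelling of hierarchies is opposite
to that of Ref.~\cite{JK}. For a function $Y_K$ of independent copies
$X_1,X_2,\dots$, called sites, we define
\begin{equation}\label{eq:rec}
Y_{j-1}=\frac1{m_j}\ln\E_je^{m_jY_j},\qquad \cE[Y_K]=\E Y_0 .
\end{equation}
Here $\E_j$ integrates all the variables of level $j$, and
$Y_{j-1}=\E_jY_j$ if $m_j=0$. The M\'ezard-Parisi functional is
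\begin{align}
P&=\ln(2\cosh\beta h)+\frac d2\,\E\ln\cosh\beta J+\cE[\ln Z]
-\frac d2\,\cE[\ln(1+tX_1X_2)],\label{eq:P}\\
Z&=\sum_{\sigma=\pm1}\frac{e^{\beta h\sigma}}{2\cosh\beta h}
\prod_{i=1}^{\nu}(1+\sigma t_iX_i).\nonumber
\end{align}
The number $\nu$ is Poisson with mean $d$. It belongs to level $0$, as do
the couplings. We denote by $P_K$ the infimum of $P$ over order
parameters with $K$ hierarchies. The M\'ezard-Parisi formula~\cite{OAI}
states that $N^{-1}\E\ln\mathrm{Tr}\,e^{-\beta H}\to P_\infty$. See also
Ref.~\cite{Pan26} for $J=\pm1$, $h=0$. We use this theorem only to
identify the limit.

The functional depends on $X$ only through its nested conditional laws.
These form a compact space, on which $P$ is continuous jointly with the
exponents. The infimum is therefore attained. If two of
$m_0,\dots,m_{K+1}$ coincide, the order parameter reduces to one with
$K-1$ hierarchies (for $m_K=1$ we replace $X$ by $\E_KX$). Hence either
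$P_K=P_{K-1}$, and there is nothing to prove, or a minimizer has strictly
increasing exponents. We fix such a minimizer.

We use three standard properties of the Ruelle cascade with weights
$W_\alpha$~\cite{RPC,book}. Section~3 of Ref.~\cite{OAI} gives equivalent
formulas directly for the recursion~\eqref{eq:rec}.

(i) If independent variables of level $j$ are attached to the vertices of
depth $j$, then $\cE[Y_K]=\E\ln\sum_\alpha W_\alpha e^{Y_K(\alpha)}$. The
same representation applies to any block of consecutive levels.

(ii) Replicas $\alpha_1,\dots,\alpha_n$ drawn with the weights $W_\alpha$
span a tree $A$. We attach the replicas to $A$ as labelled leaves of
depth $K+1$. If the vertex $v$ has depth $|v|$ and $k_v$ children, the
probability of $A$ is
\begin{equation}\label{eq:w}
w(A)=\frac1{(n-1)!}\prod_v\prod_{i=1}^{k_v-1}
\bigl(i\,m_{|v|+1}-m_{|v|}\bigr).
\end{equation}

(iii) If the weights are proportional to $W_\alpha e^{Y_K(\alpha)}$, the
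law of $A$ is still Eq.~\eqref{eq:w}. Given $A$, the variables on its
vertices acquire the density
\begin{equation}\label{eq:tilt}
\exp\sum_{1\le|v|\le K}m_{|v|}\,(Y_v-Y_{v^-}),
\end{equation}
where $v^-$ is the parent of $v$ and $Y_v$ is $Y_{|v|}$ evaluated on the
path to $v$.

The multioverlaps of the order parameter are
$Q(A)=\E\prod_{r=1}^nX(\alpha_r)$. Let $G$ be the mean of $\sigma$ in the
sum defining $Z$. We denote by $Q^G(A)$ the expectation of
$\prod_rG(\alpha_r)$ under the density~\eqref{eq:tilt} with $Y_K=\ln Z$.
The tilted variables can be generated level by level from uniform ones.
Thus $Q^G$ is itself the multioverlap of an order parameter with the same
exponents.

We introduce the scalar product
\[
(Q,Q')=\sum_{n=2,4,\dots}\frac{\E t^n}n\sum_Aw(A)\,Q(A)\,Q'(A).
\]
Expansion of the logarithm gives $\cE[\ln(1+tX_1X_2)]=-(Q,Q)$. By (iii),
inserting into $Z$ one more site with multioverlaps $Q'$ changes
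$\cE[\ln Z]$ by $-(Q^G,Q')$. Now let each site be replaced, independently
and with probability $s$, by a site with multioverlaps $Q'$. This is an
admissible order parameter, because the choice is made at level $0$.
Differentiating the Poisson weights, we obtain
\begin{equation}\label{eq:first}
\partial_sP\big|_{s=0}=d\,(Q-Q^G,\,Q'-Q).
\end{equation}
At a minimizer this is nonnegative for every $Q'$. The choice $Q'=Q^G$,
familiar from convex fully connected models~\cite{CM}, yields the
stationarity equation
\begin{equation}\label{eq:cavity}
Q(A)=Q^G(A)\quad\text{for all trees with an even number of leaves.}
\end{equation}

\section{Elimination of a single hierarchy}\label{sec:elim}

We fix $1\le l\le K$ and put $\Delta_-=m_l-m_{l-1}$,
$\Delta_+=m_{l+1}-m_l$, and $\Delta_l=\Delta_-+\Delta_+$. We replace
level $l$ by an \emph{early} and a \emph{late} level, with exponents
$m_l+x$ and $m_l+y$, where $-\Delta_-\le x\le y\le\Delta_+$. Each site
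independently uses the early variable as its $\omega_l$ with probability
$a$, and the late variable otherwise. The resulting value of $P$ is a
smooth function $g(a,x,y)$. At $x=-\Delta_-$, $y=\Delta_+$ both new
levels merge with their neighbors, so that
\begin{equation}\label{eq:merge}
P_{K-1}\le g(a,-\Delta_-,\Delta_+)\qquad(0\le a\le1).
\end{equation}

Let $p(x)$ be the value of $P$ when only $m_l$ is changed, to $m_l+x$.
Then $p(0)=P_K$ and
\begin{equation}\label{eq:ends}
g(1,x,y)=p(x),\qquad g(0,x,y)=p(y),\qquad g(a,x,x)=p(x).
\end{equation}
Optimality implies in addition
\begin{equation}\label{eq:stat}
p'(0)=0,\qquad \partial_ag(0,x,0)=0\quad(x\le0),\qquad
\partial_ag(1,0,y)=0\quad(y\ge0).
\end{equation}
The first identity holds because $m_l$ is an interior minimum. For the
second we use Eq.~\eqref{eq:first} on the refined cascade. At $a=0$,
$y=0$ no site uses the early level, and the factor of that level in
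Eq.~\eqref{eq:tilt} is one. Both $Q$ and $Q^G$ then depend only on the
tree with the early level erased, so they agree by
Eq.~\eqref{eq:cavity}. The third identity follows in the same way.

The model enters the rest of the argument through one estimate. Suppose
there are a constant $L$ independent of $K$ and numbers
$\varepsilon_l\ge0$ such that
\begin{equation}\label{eq:hyp}
\bigl|\partial_a^k\partial_x^i\partial_y^jg\bigr|\le L\varepsilon_l^k
\quad(k=2,3,4;\ i+j\le3),\qquad \sum_{l=1}^K\varepsilon_l\le1 .
\end{equation}
We expand $g$ along the segment from $(0,0)$ to $(-\Delta_-,\Delta_+)$,
on which $x\le0\le y$. In this section $O(\cdot)$ stands for $L$ times an
absolute constant.

\emph{First order.} Let $F(a)=g_x(a,0,0)$. Equations~\eqref{eq:ends}
and~\eqref{eq:stat} give $g_y(a,0,0)=-F(a)$ and
\[
F(0)=F(1)=F'(0)=F'(1)=0 .
\]
A function with two double zeros is bounded by its fourth derivative.
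Hence $F=O(\varepsilon_l^4)$.

\emph{Second order.} Let $\kappa=p''(0)$ and take all derivatives at
$x=y=0$. The function $g_{xx}-\kappa a^2$ has a double zero at $a=0$ and
a zero at $a=1$, so it is $O(\varepsilon_l^3)$. In the same way
$g_{yy}=\kappa(1-a)^2+O(\varepsilon_l^3)$. Since
$g_{xx}+2g_{xy}+g_{yy}=\kappa$, the quadratic term of the expansion is
\[
\tfrac12\kappa\,[ax+(1-a)y]^2+O(\Delta_l^2\varepsilon_l^3).
\]
At the end of the segment the square bracket vanishes for
$a=a_*\equiv\Delta_+/\Delta_l$.

\emph{Remainder.} The derivatives $g_{xxy}$ and $g_{xyy}$ vanish at
$a=0$ and at $a=1$, so they are $O(\varepsilon_l^2)$. For $x\le0$ the
function $a\mapsto g_{xxx}(a,x,0)$ has a double zero at $a=0$. Its value
$p'''(x)$ at $a=1$ is therefore $O(\varepsilon_l^2)$. Linear
interpolation in $a$ then gives
$g_{xxx}(a,x,y)=ap'''(x)+O(\varepsilon_l^2)=O(\varepsilon_l^2)$. The
derivative $g_{yyy}$ is treated symmetrically.

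Inserting $a=a_*$ in Eq.~\eqref{eq:merge}, we arrive at
\begin{equation}\label{eq:cost}
P_{K-1}-P_K\le O\bigl(\Delta_l\varepsilon_l^4+\Delta_l^2\varepsilon_l^3
+\Delta_l^3\varepsilon_l^2\bigr).
\end{equation}
Since $\sum_l\Delta_l\le2$, some $l$ has $\Delta_l+\varepsilon_l\le3/K$.
This gives the first bound in Eq.~\eqref{eq:main}, and summation over $K$
gives the second. It remains to prove Eq.~\eqref{eq:hyp}.

\section{Replica expansion in the diluted model}\label{sec:exp}

Let $\delta(A)=Q^{\rm early}(A)-Q^{\rm late}(A)$ be the difference of the
multioverlaps of the two kinds of sites. It does not depend on $a$, $x$,
or $y$. We write $A|S$ for the subtree spanned by a set $S$ of replicas,
and put $\delta(A|\emptyset)=0$.

Early and late sites have independent Poisson numbers with means $da$ and
$d(1-a)$. Hence $\partial_a^k\cE[\ln Z]$ equals $d^k$ times an
alternating sum over the kinds of $k$ additional sites. These sites
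change $\cE[\ln Z]$ by $\E\ln\langle1+U\rangle$, where
$U=\prod_{i=1}^k(1+\sigma t_iX_i)-1$ and $\langle\cdot\rangle$ is the
Gibbs average over $(\alpha,\sigma)$ before the insertion. If
$(1+\tau)^4<2$ and $k\le4$, we can expand in $U$. Property (iii) gives
\begin{equation}\label{eq:series}
\partial_a^k\cE[\ln Z]=d^k\sum_{n\ge1}\frac{(-1)^{n+1}}n
\sum_{S_1,\dots,S_k}\sum_Aw(A)\,Q^G(A|S_{\rm odd})
\prod_{i=1}^k\bigl[\E t^{|S_i|}\,\delta(A|S_i)\bigr].
\end{equation}
The sets $S_i$ run over all coverings of $\{1,\dots,n\}$, and
$S_{\rm odd}$ consists of the replicas lying in an odd number of them.
The coupling factors satisfy
\begin{equation}\label{eq:coupl}
\sum_{S_1,\dots,S_k}\prod_{i=1}^k\bigl|\E t^{|S_i|}\bigr|
\le[(1+\tau)^4-1]^n .
\end{equation}
The bond term $\frac d2(Q,Q)$ of $P$ is quadratic in $a$, with second
derivative $d\,(\delta,\delta)$.

Only $w$ and $Q^G$ depend on $x$ and $y$. In Appendix~\ref{app:B} we show
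that the derivatives of $Q^G$ up to third order are at most $C(d)n^3$.
The main step is the following estimate, valid for any sets $S_i$ and
with an absolute constant $C_1$:
\begin{equation}\label{eq:key}
\sum_A\bigl|\partial_x^i\partial_y^jw(A)\bigr|
\prod_{r=1}^k|\delta(A|S_r)|\le C_1^n\varepsilon_l^k
\qquad(k\le4,\ i+j\le3).
\end{equation}

To define $\varepsilon_l$, we call a \emph{shape} a plane rooted tree $T$
in which every internal vertex has at least two children. There are at
most $16^n$ shapes with $n$ leaves. We give each internal vertex a time
$u_v\in[0,1)$ and the depth $\lambda(u_v)$, where $\lambda(u)=j$ for
$m_j\le u<m_{j+1}$. If the depths increase strictly away from the root,
$(T,u)$ describes a replica tree of the original cascade. Suppose this
tree has no branching at depths below $j$. We then denote by $N_{T,u}(j)$
the conditional expectation of the product of $X$ over its leaves, given
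their common variables $\omega_0,\dots,\omega_j$.

In Appendix~\ref{app:A} we extend $N_{T,u}(j)$ to all $u$. We also
construct numbers $\varepsilon_l$ with $\sum_l\varepsilon_l\le1$ such
that, for all shapes with at most $n$ leaves,
\begin{equation}\label{eq:clock}
s_{T,u}(l)\equiv\E\bigl[N_{T,u}(l)-N_{T,u}(l-1)\bigr]^2,\qquad
\|s_{T,\cdot}(l)\|_{L^4(du)}\le c^n\varepsilon_l .
\end{equation}
The constant $c$ is absolute.

We first bound $\delta(A)$. The children of the late vertices of $A$ are
the roots of subtrees $B$, whose branchings all have original depth at
least $l+1$. Integrating the variables in these subtrees gives
$Q(A)=\E\prod_BN_B(l)$ for either kind of site. The two kinds differ only
in which subtrees share a copy of $\omega_l$.

We condition on the levels below $l$. Groups of subtrees with different
copies of $\omega_l$ are then independent. The increments
$\xi_B=N_B(l)-N_B(l-1)$ have mean zero, and $|N_B|\le1$. For each group,
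Taylor's formula gives
\[
\Bigl|\E_l\prod_BN_B(l)-\prod_BN_B(l-1)\Bigr|
\le\sum_{B<B'}\E_l|\xi_B\xi_{B'}|\le\frac n2\sum_B\E_l\xi_B^2 .
\]
Comparing both kinds of sites with $\E\prod_BN_B(l-1)$, we obtain
\begin{equation}\label{eq:delta}
|\delta(A)|\le n\sum_Bs_B(l).
\end{equation}

Next we bound the weights. We call a branching vertex \emph{special} if
it lies at depth $l-1$, at the early level, or at the late level. All
other branching vertices are \emph{ordinary}, and we label them by their
original depths. The product in Eq.~\eqref{eq:w} has $n-1$ linear
factors, and only those of special vertices depend on $x$ and $y$. The
factor with index $i$ and its derivatives are bounded by $i$. Therefore
every derivative $\partial w$ of order at most three obeys
\begin{equation}\label{eq:dw}
|\partial w(A)|\le\frac{n^3}{(n-1)!}\prod_v(k_v-1)!
\prod_{v\ \rm ordinary}(m_{|v|+1}-m_{|v|}).
\end{equation}

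Each $A$ arises from $\prod_vk_v!$ labelled plane trees, and each shape
has $n!$ labellings. There are at most $4^n$ ways to select the special
vertices of a shape and to assign their levels. The last product in
Eq.~\eqref{eq:dw} is the Lebesgue measure of the times that give the
ordinary vertices their depths. The left-hand side of Eq.~\eqref{eq:key}
is thus at most $n^4\,64^n$ times the largest, over labelled shapes $T$,
of the integrals
\[
\int du\prod_{r=1}^k\Bigl[n\sum_{v\in T}s_{T_v|S_r,\,u}(l)\Bigr].
\]
Here $T_v$ is the part of $T$ descending from $v$. We applied
Eq.~\eqref{eq:delta} to $A|S_r$ and then added nonnegative terms to
extend the integral to all $u$. Each $T_v|S_r$ is empty or, after unary
vertices are suppressed, a shape whose times form a subset of $u$. By
Eq.~\eqref{eq:clock}, each bracket has $L^4$ norm at most
$2n^2c^n\varepsilon_l$. H\"older's inequality now gives
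Eq.~\eqref{eq:key}, with $C_1\ge1$.

We choose $\tau_0$ so that $C_1[(1+\tau_0)^4-1]\le1/2$. For
$\tau\le\tau_0$, Eqs.~\eqref{eq:coupl} and~\eqref{eq:key} show that the
series~\eqref{eq:series}, the series for $(\delta,\delta)$, and their
derivatives up to third order converge uniformly. They are bounded by
$C(d)\varepsilon_l^k$, and the bounds extend to coinciding exponents by
continuity. This proves Eq.~\eqref{eq:hyp}, and hence
Eq.~\eqref{eq:main}, for the Viana-Bray model.

The threshold $\tau_0$ does not depend on $d$. For $J=\pm1$ and $h=0$ the
transition occurs at $d\tanh^2\beta_c=1$~\cite{VB,GT04}. Our condition
reads $T\ge1/\mathrm{artanh}\,\tau_0$. It reaches into the spin-glass
phase when $d>\tau_0^{-2}$, and at large $d$ it excludes only the
temperatures with $T/T_c=O(d^{-1/2})$.

\section{Arbitrary temperatures and fully connected models}

\subsection{Diluted models}

We now allow any $\tau<1$ and simply move $m_l$ to $m_{l-1}$. Consider
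either term $\cE[Y_K]$ in Eq.~\eqref{eq:P}. Given the variables of level
$0$ we have $|Y_K|\le b$, with $b=-\nu\ln(1-\tau)$ or $b=-\ln(1-\tau)$.
All exponential moments of $b$ are finite. By (i) the term equals
$\E\ln\sum_\gamma W_\gamma e^{\phi_\gamma}$, where the cascade has levels
$1,\dots,l-1$ and, with $m=m_l+x$,
\begin{equation}\label{eq:phi}
\phi=\frac1m\ln\E_le^{mY_l}
=\int_0^1d\vartheta\,\frac{\E_l[Y_le^{\vartheta mY_l}]}
{\E_l[e^{\vartheta mY_l}]} .
\end{equation}
Thus $\phi'=\int\vartheta\kappa_2\,d\vartheta$ and
$\phi''=\int\vartheta^2\kappa_3\,d\vartheta$, where $\kappa_2$ and
$\kappa_3$ are cumulants of $Y_l$ under the tilted law.

Let $V_l$ be the variance of $Y_l$ under $\E_l$. Then
$\kappa_2\le\min(b^2,e^{2b}V_l)$ and $|\kappa_3|\le2b\kappa_2$. The
second derivative of our term in $x$ is
$\E[\langle\phi''\rangle+\langle\phi'^2\rangle-\langle\phi'\rangle^2]$,
and the Gibbs weights are at most $e^{2b}W_\gamma$. Its absolute value is
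therefore at most $\E[(2b+b^2)e^{4b}V_l]$, uniformly in $x$.

By Jensen's inequality $b-Y_j$ is a nonnegative submartingale. Hence,
given level $0$,
\[
\E V_l\le\E(b-Y_l)^2-\E(b-Y_{l-1})^2,\qquad \sum_l\E V_l\le4b^2 .
\]
It follows that $\sup|p''|\le\eta_l$ with $\sum_l\eta_l\le C$. We choose
$l$ with $\Delta_-+\eta_l\le(1+C)/K$. Since $p'(0)=0$,
\[
P_{K-1}\le p(-\Delta_-)\le P_K+\tfrac12\eta_l\Delta_-^2 ,
\]
which proves Eq.~\eqref{eq:weak}.

This argument used only that the Boltzmann factors are affine in each
$X_i$ and that $b$ has all exponential moments. It applies without change
to Gaussian couplings, to diluted $p$-spin models with even $p$, and to
random $k$-SAT. For these models $P_\infty$ is identified in
Ref.~\cite{Pan26}.

\subsection{Vector spins}

Let the spin $\sigma$ have any distribution $\pi$ on the unit ball of
$\mathbb R^D$. An external field is included in $\pi$. The order
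parameter consists of the exponents and of positive semidefinite matrices
$0=q_{-1}\le q_0\le\dots\le q_K$ with $\mathrm{tr}\,q_K\le1$. Let $z_j$
be independent centered Gaussian vectors of level $j$ with covariances
$\beta^2(q_j-q_{j-1})$. The Parisi functional is
\begin{equation}\label{eq:vec}
P=\cE\Bigl[\ln\!\int\!\pi(d\sigma)\,
e^{\sigma\cdot(z_0+\dots+z_K)-\beta^2\sigma\cdot q_K\sigma/2}\Bigr]
+\frac{\beta^2}4\sum_{j=0}^K(m_{j+1}-m_j)\,\mathrm{tr}\,q_j^2 .
\end{equation}
Its infimum over all $K$ is the limit of $-\beta f$ in the fully
connected two-body model with the self-overlap correction~\cite{Chen}.
This class includes Potts and Heisenberg spins. For Ising spins the
correction is a constant, and we recover the SK model.

As before, a minimizer exists and we may assume that its exponents are
strictly increasing. Gaussian integration by parts gives
\begin{equation}\label{eq:grad}
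\frac{\partial P}{\partial q_j}
=\frac{\beta^2}2(m_{j+1}-m_j)(q_j-r_j),\qquad r_j=\E\,\mu_j\mu_j^{\sf T}.
\end{equation}
Here $\mu_j$ is the conditional mean of $\sigma$ given $z_0,\dots,z_j$,
and all averages are tilted as in (iii). The $\mu_j$ form a martingale in
the unit ball, so $r$ is an admissible order parameter. Differentiating
in the direction $r-q$ shows that $q=r$. The same reasoning shows that
the constraint on $\mathrm{tr}\,q_K$ does not affect the infimum, because
$P$ grows quadratically in $q_K$ at fixed $m_K<1$.

We define $g(a,x,y)$ by splitting $z_l$ into an early and a late Gaussian
vector, which carry the fractions $a$ and $1-a$ of its covariance. This
inserts the overlap $q_{l-1}+a(q_l-q_{l-1})$ between the exponents
$m_l+x$ and $m_l+y$. Equations~\eqref{eq:merge} and~\eqref{eq:ends} hold
as before. Equation~\eqref{eq:stat} follows from Eq.~\eqref{eq:grad} for
the inserted overlap together with $q=r$.

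We put $\varepsilon_l=\mathrm{tr}(q_l-q_{l-1})$, so that
$\sum_l\varepsilon_l\le1$. If $\varepsilon_l=0$, then $g$ does not depend
on $a$. Otherwise let $\Gamma=(q_l-q_{l-1})/\varepsilon_l$, let $\zeta$
be a standard Gaussian vector, and define
\[
R_{m,s}\Phi(z)=\frac1m\ln\E\,e^{m\Phi(z+\beta\sqrt{s}\,\Gamma^{1/2}\zeta)}
\qquad(0\le m,s\le1).
\]
Suppose that all derivatives of $\Phi$ of positive order, in $z$ and in
any parameters, are bounded. Then the same is true of $R_{m,s}\Phi$, with
$m$ and $s$ as new parameters. For derivatives not involving $s$, apply
Eq.~\eqref{eq:phi} to
$\Phi(z+\beta\sqrt s\,\Gamma^{1/2}\zeta)-\Phi(z)$, which is at most
$C|\zeta|$ in absolute value. Derivatives in $s$ are removed by the
equation
\[
\partial_sR\Phi=\tfrac12\beta^2\bigl[\mathrm{tr}(\Gamma\nabla^2R\Phi)
+m\,\nabla R\Phi\cdot\Gamma\nabla R\Phi\bigr].
\]

Let $\Phi_l(z)$ be $Y_l$ as a function of $z=z_0+\dots+z_l$. By (i) its
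derivatives are averaged cumulants of $\sigma$, so they are bounded
uniformly in $K$. The first term of $g$ is
$\E\ln\sum_\gamma W_\gamma e^{\Psi_\gamma}$, where
\[
\Psi=R_{m_l+x,\,a\varepsilon_l}\,R_{m_l+y,\,(1-a)\varepsilon_l}\,\Phi_l .
\]
Its derivatives are sums of joint cumulants of derivatives of $\Psi$, and
each $\partial_a$ supplies a factor $\varepsilon_l$. The second term of
$g$ is a polynomial in $a\varepsilon_l$, $x$, and $y$ with bounded
coefficients. This proves Eq.~\eqref{eq:hyp}. Hence Eq.~\eqref{eq:main}
holds for the functional~\eqref{eq:vec} at every $\beta$ and for every
$\pi$, with $C$ depending only on $\beta$ and $D$.

We can compare this with Ref.~\cite{JK}. Choosing $l$ among
$1,\dots,K-1$ in Eq.~\eqref{eq:cost} gives, for $K\ge2$,
\[
P_{K-1}-P_K\le C\Bigl(\frac{2m_K+\mathrm{tr}\,q_K}{K-1}\Bigr)^5 .
\]
In the solution of Jani\v s and Kl\'\i\v c both $m_K$ and $q_K$ are of
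order $\theta$. The right-hand side is then of order $\theta^5K^{-5}$,
which is the order of the difference of two consecutive free energies in
their expansion.

\section{Conclusions}

The error bound $K^{-4}$ for the hierarchical solution requires neither
the vicinity of the critical point, nor a scalar order parameter, nor a
complete graph. It follows from the stationarity equations at finite
$K$. When one hierarchy is shared between its two neighbors in the
proportion $\Delta_+:\Delta_-$, these equations cancel all contributions
to the free energy up to fourth order in the size of the hierarchy. We
established the estimates needed for this cancellation in fully connected
two-body vector models at every positive temperature, and in the
Viana-Bray model for $|\tanh\beta J|\le\tau_0$.

Two questions remain open. First, we proved only upper bounds. The
exponent four agrees with the critical asymptotics of the SK model, but
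we have no matching lower bound on sparse graphs. Second, the constant
$\tau_0$ is small and we did not evaluate it. In the spin-glass phase at
low degree, and at the lowest temperatures, our result is only
Eq.~\eqref{eq:weak}. The restriction comes from the
series~\eqref{eq:series} and from the factor $c^n$ in
Eq.~\eqref{eq:clock}. The elimination argument of Sec.~\ref{sec:elim}
does not use it.

\appendix
\section{Increments of conditional multioverlaps}\label{app:A}

We prove Eq.~\eqref{eq:clock}. For a single replica tree, orthogonality
of martingale increments bounds the sum of $s_{T,u}(l)$ over $l$. We need
a level $l$ that is good for all trees at once. We obtain it by treating
$u\mapsto N_{T,u}(j)$ as a vector in a Hilbert space embedded in $L^8$.

Let $\mathcal H$ be the space of functions on $[0,1)$ with norm
$\|f\|^2=\sum_{k\in\mathbb Z}(1+|k|)^{4/5}|\hat f_k|^2$. Indicators of
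intervals have Fourier coefficients $O(1/|k|)$, so their norms are
uniformly bounded. The Hausdorff-Young and H\"older inequalities give
$\|f\|_{L^8}\le\|\hat f\|_{\ell^{8/7}}\le c_1\|f\|$. We choose $c_1\ge1$
so that it also bounds the norms of the indicators. By Minkowski's
inequality the embedding holds with the same constant for functions with
values in a Hilbert space. By induction,
\begin{equation}\label{eq:embed}
\|f\|_{L^8([0,1)^r)}\le c_1^r\,\|f\|_{\mathcal H^{\otimes r}} .
\end{equation}
To a shape $T$ we assign the space $\mathcal H_T$, which has one tensor
factor $\mathcal H$ for each internal vertex.

Let $\E^{(j)}$ denote expectation conditional on
$\omega_0,\dots,\omega_j$, and let $\Delta N(r)=N(r)-N(r-1)$. We call an
adapted process $N$ with values in a Hilbert space \emph{$\rho$-regular}
if, for all $j$,
\[
\|N(j)\|\le\rho,\qquad
\E^{(j)}\sum_{r>j}\bigl\|\E^{(r-1)}\Delta N(r)\bigr\|\le\rho .
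\]
Summing the identity
$\Delta\|N\|^2(r)=\|\Delta N(r)\|^2+2N(r-1)\cdot\Delta N(r)$, we see that
such a process satisfies
\begin{equation}\label{eq:qv}
\E^{(j)}\sum_{r>j}\|\Delta N(r)\|^2\le3\rho^2 .
\end{equation}

For a single leaf we put $N_T(j)=\E^{(j)}X$, which is $1$-regular. Let
now the root of $T$ have time $u_0$ and subtrees $T_1,\dots,T_k$, whose
processes are $\rho_i$-regular. We define
\[
\Pi(j)=\bigotimes_{i=1}^kN_{T_i}(j),\qquad
N_T(j)=\E^{(j)}\,\Pi\bigl(\max\{j,\lambda(u_0)\}\bigr).
\]
Different branches are independent given their common ancestors. By
induction, this definition agrees with that of Sec.~\ref{sec:exp}
whenever the latter applies.

Put $\bar\rho=\prod_i\rho_i$ and $D_r=\E^{(r-1)}\Delta\Pi(r)$. Taylor's
formula for the tensor product gives
\[
\|D_r\|\le\bar\rho\,\Bigl[\sum_i
\frac{\|\E^{(r-1)}\Delta N_{T_i}(r)\|}{\rho_i}
+\sum_{i<i'}\E^{(r-1)}
\frac{\|\Delta N_{T_i}(r)\|\,\|\Delta N_{T_{i'}}(r)\|}{\rho_i\rho_{i'}}
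\Bigr].
\]
By Eq.~\eqref{eq:qv} and the Cauchy-Schwarz inequality,
\[
\E^{(j)}\sum_{r>j}\|D_r\|\le\bigl[k+\tfrac32k(k-1)\bigr]\bar\rho
\le2k^2\bar\rho .
\]
Directly from the definition, with the indicators taken as functions of
$u_0$,
\[
N_T(j)=1\otimes\Pi(j)+\sum_{r>j}1_{[m_r,1)}\otimes\E^{(j)}D_r,\qquad
\E^{(r-1)}\Delta N_T(r)=1_{[0,m_r)}\otimes D_r .
\]
Hence $N_T$ is $3c_1k^2\bar\rho$-regular in $\mathcal H_T$. We have
$3c_1k^2\le(12c_1)^{k-1}$, and the numbers $k_v-1$ of a shape with $n$
leaves sum to $n-1$. The process of such a shape is therefore
$(12c_1)^{n-1}$-regular.

Minkowski's inequality and Eqs.~\eqref{eq:embed} and~\eqref{eq:qv} now
give
\[
\sum_{l=1}^K\|s_{T,\cdot}(l)\|_{L^4}
\le\sum_{l=1}^K\E\|\Delta N_T(l)\|_{L^8}^2\le3\,(12c_1^2)^{2(n-1)} .
\]
We define $\varepsilon_l=\sum_Tc^{-n(T)}\|s_{T,\cdot}(l)\|_{L^4}$, where
$n(T)$ is the number of leaves. There are at most $16^n$ shapes with $n$
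leaves, so $\sum_l\varepsilon_l\le1$ for a sufficiently large absolute
constant $c$. Equation~\eqref{eq:clock} holds by construction.

\section{Derivatives of the cavity multioverlaps}\label{app:B}

We condition on level $0$. For $\tau\le1/2$ we have $|\ln Z|\le\nu$, and
hence $|Y_v|\le\nu$ at every vertex. We claim that the derivatives of
$Y_v$ in $x$ and $y$, up to third order, are bounded by a polynomial in
$\nu$ that does not depend on $K$.

At the late level and deeper, $Y_v$ does not depend on $x$ or $y$. At the
early level and at depth $l-1$ we use the representation~\eqref{eq:phi}
once and twice, respectively. Each differentiation produces normalized
tilted averages of products of bounded quantities, which proves the claim
there. At smaller depths we write
$Y_v=\E\ln\sum_\gamma W_\gamma e^{Y_{l-1}(\gamma)}$, using (i) for the
intervening levels. The derivatives are then sums of joint cumulants of
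derivatives of $Y_{l-1}$, and the claim follows.

The exponent in Eq.~\eqref{eq:tilt}, written for the refined cascade, has
the form $\sum_v\gamma_vY_v$. Here $\gamma_v=m_{|v|}$ at the last level
and $\gamma_v=m_{|v|}-k_vm_{|v|+1}$ at the others. The differences
$m_{|v|+1}-m_{|v|}$ sum to at most one along each of the paths to the
leaves, and $\sum_v(k_v-1)\le n$. Hence $\sum_v|\gamma_v|\le3n$. The
$\gamma_v$ are linear in $x$ and $y$, and the absolute values of their
derivatives in either variable sum to at most $2n$.

The derivatives of the density up to third order are therefore bounded by
the density itself, multiplied by $n^3$ and by a polynomial in $\nu$.
Since $|G|\le1$, averaging over the Poisson variable $\nu$ gives
$|\partial_x^i\partial_y^jQ^G(A)|\le C(d)\,n^3$ for $i+j\le3$, uniformly
in $a$, $K$, and $h$.

\end{document}
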